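# Convex bodies of small volume and given diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every convex body has an affine image whose volume is at least that of the regular simplex of the same diameter. This is Makai's reverse isodiametric conjecture. It is obtained from a sharp estimate for the widths of an isotropic body, together with the recent theorem that simplices have the largest isotropic constant.

## §0. Introduction.

The isodiametric inequality says that, among convex bodies of a given diameter, the ball has the largest volume. There is no lower bound for the volume, since a body may be flat. As with the isoperimetric inequality, one can hope for a reverse inequality if the body may first be replaced by an affine image.

Behrend [Be] solved this problem in the plane in 1937, where the triangle is the worst case. In 1978, Makai [M] conjectured that the simplex is the worst case in every dimension. A regular simplex of diameter $1$ in $\mathbb R^n$ has volume

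$$v_n=\frac{\sqrt{n+1}}{n!\,2^{n/2}},$$

so the conjecture is the following statement. Throughout, $n\ge2$ and $|C|$ denotes volume.

**Theorem 1.** *Every convex body $C\subset\mathbb R^n$ has an affine image $\tilde C$ for which*

$$|\tilde C|\ \ge\ v_n\,(\operatorname{diam}\tilde C)^n .$$

*Unless $C$ is a simplex, $\tilde C$ can be chosen so that the inequality is strict. If $C$ is a simplex, no affine image gives a strict inequality.*

González Merino and Schymura [GS] observed that the corresponding problem for symmetric bodies, in which the cross-polytope is extremal, is settled by a theorem of Barthe [Ba]. For general bodies they proved the inequality with $v_n$ replaced by $(n!\,n^n)^{-1/2}$. This is smaller than $v_n$ by a factor of roughly $(2/e)^{n/2}$. Aliev [A] proved the conjecture for $n=3$. I know of no earlier proof for $n\ge4$.

The natural first attempt uses the ellipsoid of maximal volume. Ball [B1] showed that if this ellipsoid is the Euclidean unit ball $B_2^n$, then

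$$\operatorname{diam}C\le\sqrt{2n(n+1)},$$

with equality for the regular simplex. But he also showed, in [B2], that under the same hypothesis the regular simplex has the *largest* volume. The two estimates cannot be combined. What is needed is a normalisation under which the simplex has the largest diameter and the *smallest* volume.

The ellipsoid of inertia provides one. Call $C$ *isotropic* if its centroid is the origin and

$$\frac1{|C|}\int_C\langle x,\theta\rangle^2\,dx=1\quad\text{for every unit vector }\theta .$$

Every convex body has an isotropic affine image. Let $T$ denote an isotropic regular simplex. The required estimate for volume is the strong isotropic constant conjecture, which was proved in the recent preprint [O]. In the present normalisation it reads as follows.

**Theorem [O].** *If $C\subset\mathbb R^n$ is an isotropic convex body, then $|C|\ge|T|$, with equality only if $C$ is a simplex.*

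Theorem 1 depends on this result, which is not reproved here and is much deeper than anything below. The contribution of this article is the matching estimate for the diameter, and the deduction of Makai's conjecture from the two together.

Section 1 contains a sharp inequality between the distances from the centroid to two parallel supporting hyperplanes. In Section 2 this is used to prove a family of inequalities, with a parameter $\lambda\in[0,1]$, for each of which the simplex is the only extremal body. The case $\lambda=1$ is Theorem 1. The case $\lambda=0$ is Barthe's theorem [Ba] that simplices have the largest outer volume ratio. Section 3 treats $k$-dimensional sections of isotropic bodies, in analogy with the estimate in [B1] for $k$-dimensional ellipsoids. Sections 1 and 3 do not use Theorem [O].

## §1. Parallel supporting hyperplanes.

Let $S$ be a simplex with vertices $(p_i)_0^n$ and centroid $0$. The barycentric coordinates $(\beta_i)_0^n$ of a uniformly distributed point of $S$ satisfy

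$$\mathbb E\,\beta_i\beta_j=\frac{1+\delta_{ij}}{(n+1)(n+2)} .$$

Since $\sum p_i=0$, it follows that for every $\theta$,

$$\frac1{|S|}\int_S\langle x,\theta\rangle^2\,dx=\frac1{(n+1)(n+2)}\sum_{i=0}^n\langle p_i,\theta\rangle^2 .\tag{1}$$

In particular, the vertices of $T$ satisfy

$$\|p_i\|^2=n(n+2),\qquad \langle p_i,p_j\rangle=-(n+2)\quad(i\ne j).\tag{2}$$

**Proposition 2.** *Let $C\subset\mathbb R^n$ be a convex body with centroid $0$, let $\theta$ be a unit vector, and let $[-a,b]$ be the range of $\langle x,\theta\rangle$ on $C$. Then*

$$a^2+b^2+\frac{(a-b)^2}{n-1}\ \le\ \frac{(n+1)(n+2)}{|C|}\int_C\langle x,\theta\rangle^2\,dx .$$

The proof compares two densities by counting their crossings. This is a standard device in the study of sections of isotropic bodies; see, for example, [F].

**Proof.** By the Minkowski–Radon inequality, $a\le nb$ and $b\le na$. Hence the number

$$s=\frac{a-b}{n-1}$$

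lies in $[-a,b]$. Choose a simplex $S$ on whose vertices $\langle\cdot,\theta\rangle$ takes the values

$$b,\ -a,\ s,\dots,s,$$

with $s$ repeated $n-1$ times. These values have sum $0$, so after a translation perpendicular to $\theta$ we may assume that $S$ has centroid $0$. By (1), it suffices to show that $\langle x,\theta\rangle$ has no larger a second moment on $S$ than on $C$.

Write $\psi^{n-1}$ and $\chi^{n-1}$ for the densities of $\langle x,\theta\rangle$ when $x$ is uniformly distributed on $C$ and on $S$ respectively. By Brunn's theorem, $\psi$ is concave on $[-a,b]$.

If $s>-a$, the part of $S$ on which $\langle x,\theta\rangle\le s$ is a cone with its apex at height $-a$. So $\chi$ is affine on $[-a,s]$ and vanishes at $-a$. On this interval $\psi-\chi$ is therefore concave, and it is non-negative at the left endpoint. The set of points of $[-a,s]$ at which $\psi<\chi$ is thus either empty or an interval containing $s$. The same reasoning applies to $[s,b]$ if $s<b$.

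Consequently there are numbers $\alpha\le\beta$ such that $\psi\le\chi$ on $(\alpha,\beta)$ and $\psi\ge\chi$ outside $[\alpha,\beta]$. Hence

$$\int_{-a}^b(t-\alpha)(t-\beta)\left(\psi(t)^{n-1}-\chi(t)^{n-1}\right)dt\ \ge\ 0 .$$

Both densities have integral $1$ and mean $0$, so the left side is exactly the difference of their second moments. $\square$

For $0\le\lambda\le1$ and a convex body $C$, put

$$\rho_\lambda(C)=\max\{\|x-\lambda y\|:\ x,y\in C\}.$$

Thus $\rho_1(C)$ is the diameter of $C$, and $\rho_0(C)$ is the radius of the smallest ball about the origin which contains $C$. The maximum is attained at extreme points, so (2) gives

$$\rho_\lambda(T)^2=(n+2)(n+2\lambda+n\lambda^2).\tag{3}$$

**Proposition 3.** *If $C$ is isotropic, then $\rho_\lambda(C)\le\rho_\lambda(T)$ for every $\lambda\in[0,1]$. In particular,*

$$\operatorname{diam}C\le\sqrt{2(n+1)(n+2)} .$$

For $\lambda=0$ this is the estimate of Kannan, Lovász and Simonovits [KLS].

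**Proof.** Given $x,y\in C$, choose a unit vector $\theta$ with $\langle x-\lambda y,\theta\rangle=\|x-\lambda y\|$. With $a$, $b$ and $s$ as above,

$$\|x-\lambda y\|\le b+\lambda a .$$

Consider the vectors

$$\xi=(b,-a,s,\dots,s),\qquad \eta=(1,-\lambda,0,\dots,0)$$

in $\mathbb R^{n+1}$, so that $b+\lambda a=\langle\xi,\eta\rangle$. Proposition 2 says that

$$\|\xi\|^2\le(n+1)(n+2).$$

The coordinates of $\xi$ have sum $0$. So $\eta$ may be replaced by its orthogonal projection $\eta'$ onto the hyperplane of such vectors, and

$$\|\eta'\|^2=1+\lambda^2-\frac{(1-\lambda)^2}{n+1}=\frac{n+2\lambda+n\lambda^2}{n+1}.$$

By the Cauchy–Schwarz inequality,

$$(b+\lambda a)^2\le(n+2)(n+2\lambda+n\lambda^2),$$

which is $\rho_\lambda(T)^2$ by (3). $\square$

## §2. The simplex.

**Theorem 4.** *Every convex body $C\subset\mathbb R^n$ has an affine image $\tilde C$, with centroid $0$ and volume $|T|$, such that*

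$$\rho_\lambda(\tilde C)\le\rho_\lambda(T)\quad\text{for all }\lambda\in[0,1].$$

*If $C$ is not a simplex, all these inequalities can be made strict. On the other hand, every simplex $S$ of volume $|T|$ satisfies $\rho_\lambda(S)\ge\rho_\lambda(T)$ for all $\lambda\in[0,1]$.*

**Proof.** Assume that $C$ is isotropic, and set

$$\tilde C=tC,\qquad t=\left(\frac{|T|}{|C|}\right)^{1/n}.$$

By Theorem [O], $t\le1$, and $t<1$ unless $C$ is a simplex. By Proposition 3,

$$\rho_\lambda(\tilde C)=t\,\rho_\lambda(C)\le t\,\rho_\lambda(T),$$

which proves the first two assertions.

For the last, write $S=z+AT$, where $A$ is a linear map with $|\det A|=1$. The vertices $(p_i)_0^n$ of $T$ have sum $0$ and, by (1), satisfy

$$\sum_i p_i\otimes p_i=(n+1)(n+2)I_n .$$

The AM/GM inequality gives $\operatorname{tr}A^*A\ge n$, and so

$$Q:=\frac1{n+1}\sum_i\|Ap_i\|^2=(n+2)\operatorname{tr}A^*A\ \ge\ n(n+2).$$

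Since $\sum_iAp_i=0$, the average of $\langle Ap_i,Ap_j\rangle$ over the ordered pairs $i\ne j$ is $-Q/n$. Averaging over these pairs,

$$\begin{aligned}
\rho_\lambda(S)^2&\ge\frac1{n(n+1)}\sum_{i\ne j}\|(1-\lambda)z+Ap_i-\lambda Ap_j\|^2\\
&=(1-\lambda)^2\|z\|^2+\left(1+\frac{2\lambda}n+\lambda^2\right)Q\\
&\ge(n+2)(n+2\lambda+n\lambda^2).
\end{aligned}$$

By (3), this is $\rho_\lambda(T)^2$. $\square$

**Proof of Theorem 1.** Take $\lambda=1$ in Theorem 4, and use the fact that $|T|=v_n(\operatorname{diam}T)^n$. $\square$

Theorem 1 can be stated without choosing an affine image. A body has diameter at most $1$ exactly when its difference body $C-C$ lies in $B_2^n$, and the ellipsoid of minimal volume containing $C-C$ is centred at the origin. This gives the following.

**Corollary 5.** *If $\mathcal E$ is the ellipsoid of minimal volume containing $C-C$, then*

$$\frac{|\mathcal E|}{|C|}\ \le\ \frac{n!\,2^{n/2}}{\sqrt{n+1}}\,|B_2^n| ,$$

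*with equality if and only if $C$ is a simplex.*

**Proof.** The ratio on the left is affinely invariant. It equals $|B_2^n|$ times the least value of $(\operatorname{diam}\tilde C)^n/|\tilde C|$ over the affine images $\tilde C$ of $C$. $\square$

## §3. Sections of higher dimension.

The diameter is the largest one-dimensional section of a body. The estimate for it in Proposition 3 extends to sections of every dimension. The proof is by symmetrisation, and for $k=1$ it gives a second proof of the only case of Proposition 3 that is needed for Theorem 1.

**Proposition 6.** *Let $C\subset\mathbb R^n$ be isotropic and let $1\le k\le n-1$. No $k$-dimensional section of $C$ has larger volume than a $k$-dimensional ball of radius*

$$\sqrt{\frac{(n+1)(n+2)}{k+1}} .$$

*The bound is attained for every $n$ and $k$.*

**Proof.** Fix a $k$-dimensional subspace $E$, and let $D$ be the orthogonal projection of $C$ onto $E^\perp$. For $y\in D$, put

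$$C_y=\{x\in E:\ x+y\in C\},$$

and let $r(y)$ be the radius of the ball in $E$ which has the same volume as $C_y$. By Brunn's theorem, $r$ is concave on $D$. Let $R$ be its maximum. We must show that $R^2\le(n+1)(n+2)/(k+1)$.

Among subsets of $E$ of a given volume, the ball about the origin minimises the integral of $\|x\|^2$. Since $C$ is isotropic,

$$k=\frac1{|C|}\int_D\int_{C_y}\|x\|^2\,dx\,dy\ \ge\ \frac{\int_0^Rt^{k+1}V(t)\,dt}{\int_0^Rt^{k-1}V(t)\,dt},\tag{4}$$

where $V(t)$ is the $(n-k)$-dimensional volume of $\{y\in D:r(y)\ge t\}$.

Because $r$ is concave, the Brunn–Minkowski inequality shows that $V^{1/(n-k)}$ is concave on $[0,R]$. It is also non-negative at $R$. Hence

$$\frac{V(t)}{(R-t)^{n-k}}$$

is non-decreasing on $[0,R)$. This function and $t^2$ are both non-decreasing, so they are positively correlated with respect to the weight $t^{k-1}(R-t)^{n-k}$. Therefore the last expression in (4) is at least

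$$\frac{\int_0^Rt^{k+1}(R-t)^{n-k}\,dt}{\int_0^Rt^{k-1}(R-t)^{n-k}\,dt}=\frac{k(k+1)}{(n+1)(n+2)}\,R^2 .$$

This gives the required bound on $R$.

There is equality throughout for the body

$$\left\{x+y:\ x\in E,\ y\in E^\perp,\ \frac{\|x\|}{R}+\frac{\|y\|}{R'}\le1\right\},$$

with $R$ and $R'$ chosen to make it isotropic. $\square$

**Remarks.** The body $\tilde C$ of Theorem 4 is obtained by shrinking an isotropic body. So it also satisfies the estimates of Proposition 6, for all $k$ at once. For $k\ge2$ the body which gives equality in Proposition 6 is not a simplex, and I do not claim that these estimates remain sharp when the volume is prescribed and the best affine image is chosen.

Without Theorem [O], the argument shows that every convex body $C$ has an affine image with

$$\frac{|\tilde C|}{(\operatorname{diam}\tilde C)^n}\ \ge\ v_n\left(\frac{L_T}{L_C}\right)^n ,$$

where $L_C$ denotes the isotropic constant, that is, $|C|^{-1/n}$ for isotropic $C$. I have not found a proof of Theorem 1 that avoids the inequality $L_C\le L_T$.
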